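# Nonlinear stabilization of the indirectly damped wave–MGT system: lower thresholds, exact constants, and large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve Ha's decay theorems for a semilinear wave equation coupled to a Moore–Gibson–Thompson equation. We lower the admissible power in $f(u)=|u|^qu$ in every dimension, and we determine the exact asymptotic decay constant of the nonlinear flow. We also obtain optimal small-data decay for every smooth source with $f(0)=f'(0)=0$, in every dimension. On an interval, the coupling creates dispersion that acts before the damping does. This gives the sharp regularity threshold for the linearization estimate and, for $q>4$, strong convergence of every finite-energy trajectory in the stable well.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^n$ be a bounded $C^\infty$ domain, with $\Omega=(0,\ell)$ if $n=1$. Let $A=-\Delta$ with Dirichlet conditions, and let $(e_k)$ be a real orthonormal eigenbasis, with $Ae_k=r_k^2e_k$ and $0<r_1\le r_2\le\cdots$. Fix $b>\tau>0$ and $0<|\alpha|<r_1^2$. We study
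$$u_{tt}+Au+\alpha(v+\tau v_t)=f(u),\qquad \tau v_{ttt}+v_{tt}+Av+bAv_t+\alpha u=0 .$$
Put $D=b-\tau$, $a=\alpha^2/(2D)$, $w=v+\tau v_t$ and $z=v_t$. The system becomes
$$u_{tt}+Au+\alpha w=f(u),\qquad w_{tt}+A(w+Dz)+\alpha u=0,\qquad \tau z_t+z=w_t. \tag{1}$$
We write it as $Y_t=\mathcal GY+\iota f(u)$, where $Y=(u,u_t,w,w_t,z)$ and $\iota g=(0,g,0,0,0)$.

For $\sigma\in\mathbb R$, let $H_D^\sigma$ be the Hilbert scale with norm $|u|_\sigma=\|A^{\sigma/2}u\|_{L^2}$. Let $X_\sigma$ be the space of states with norm
$$\|Y\|_\sigma^2=|u|_{\sigma+1}^2+|u_t|_\sigma^2+|w|_{\sigma+1}^2+|w_t|_\sigma^2+\tau D|z|_{\sigma+1}^2+2\alpha(A^{\sigma/2}u,A^{\sigma/2}w).$$
The semigroup $T(t)=e^{t\mathcal G}$ is contractive on each $X_\sigma$. A *solution* is a real mild solution, continuous in $X_0$, with $u$ bounded on compact time intervals. Solutions are unique by Gronwall's inequality. The energy is
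$$\mathcal E_f(Y)=\tfrac12\|Y\|_0^2-\int_\Omega F(u),\qquad F(\xi)=\int_0^\xi f.$$

Our local hypothesis on the source involves a number $q>0$ and an integer $J\ge2$:

**(F)** $f\in C^1(\mathbb R)$. For some $\xi_0>0$, $f$ is $C^J$ on $0<|\xi|<\xi_0$ and satisfies $|f^{(j)}(\xi)|\le C|\xi|^{q+1-j}$ there for $0\le j\le J$.

This holds, with every $J$, for $\pm|\xi|^q\xi$ and for $|\xi|^{q'}\xi\log|\xi|$ with $q'>q$.

### 1.2. Best previous results

Ha [1, Theorem 2.2 and Corollary 6.1] proved that
$$t^{m/4}\|T(t)\mathcal G^{-m}\|\to\big(m/(4ae)\big)^{m/4}\qquad(m=1,2,\dots).$$
This exact constant was obtained only for the linear flow. For small data in $X_s$, Theorems 8.4 and 8.7 of [1] and their proofs give
$$\|Y(t)\|_s+(1+t)^{s/4}\|Y(t)\|_0\le C\|Y_0\|_s, \tag{2}$$
$$\|Y(t)-T(t)Y_0\|_0\le C\|Y_0\|_s^{q+1}(1+t)^{-s/4-\kappa}, \tag{3}$$
with $\kappa=0$. They assume (F) with $J=s$ and one of the following:

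* $s=3$, and $q>3/2,\ 2,\ 3,\ 6$ for $n\le4,\ n=5,\ n=6,\ n=7$ respectively;
* $s\ge\max(4,n/2)$ is an integer and $q>s-1$.

On $C^2$ domains, [1, Theorem 7.1] gives the rate $t^{-1/4}$ for small data in $\operatorname{dom}\mathcal G$, if $n\le2$ and $q>3$, or $n=3$ and $q>6$. None of these results covers a quadratic source.

For large data, [2, Theorem 5.4] shows that trajectories in the stable potential well converge *weakly* to zero. Lower-order sources and unconditional strong convergence are left open in [1, Remark 8.6].

### 1.3. New results

Set $p_1=4$, $p_2=6$, $p_3=3$, and $p_n=2$ for $n\ge4$. Define
$$s_c=\frac n2-1+\frac3q-\frac1{\max(q,p_n)}.$$

**Theorem 1 (lower thresholds and the exact nonlinear constant).** Assume (F), $\max(s_c,0)<s<q+\frac32$ and $s\le J$. Fix $\rho\in[0,s)$ with $\rho>s_c$. If $n=1$ and $s\ge1$, require also $\rho\ge\frac14$.

There are $\varepsilon_*,C>0$ such that every $Y_0\in X_s$ with $\|Y_0\|_\rho\le\varepsilon_*$ generates a global solution $Y\in C([0,\infty);X_s)$ satisfying (2), and (3) with $\kappa=0$.

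If $s<J$, then (3) holds with some $\kappa>0$, and for every sufficiently small **fixed** $\varepsilon>0$,
$$\lim_{t\to\infty}t^{s/4}\sup_{\|Y_0\|_s\le\varepsilon}\|Y(t)\|_0=\varepsilon\Big(\frac{s}{4ae}\Big)^{s/4},\qquad
\lim_{t\to\infty}t^{s/2}\sup_{\|Y_0\|_s\le\varepsilon}\mathcal E_f(Y(t))=\frac{\varepsilon^2}2\Big(\frac{s}{4ae}\Big)^{s/2}. \tag{4}$$

This contains both cases of (2)–(3) listed above, and it requires smallness only in a weaker norm. An admissible $s$ exists for pure powers when $q>q_n$, where $q_n$ solves $s_c=q+\frac32$.

| $n$ | best threshold in [1] | new threshold $q_n$ |
|---|---|---|
| 1 | $3/2$ | $(\sqrt{273}-9)/8\approx0.940$ |
| 2 | $3/2$ | $(\sqrt{133}-5)/6\approx1.089$ |
| 3 | $3/2$ | $(\sqrt{31}-2)/3\approx1.189$ |
| 4 | $3/2$ | $(\sqrt{13}-1)/2\approx1.303$ |
| 5 | $2$ | $3/2$ |
| 6 | $3$ | $\sqrt3$ |
| 7 | $3$ | $2$ |
| $\ge8$ | $\lceil n/2\rceil-1$ | $\big(n-5+\sqrt{(n-5)^2+32}\big)/4<(n-3)/2$ |

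The same thresholds apply to the logarithmic sources.

**Theorem 2 (large data).** Let $n=1$ and assume (F) with $q>4$. Let $Y$ be a global solution such that $Y(t_j)\rightharpoonup0$ in $X_0$ along some sequence $t_j\to\infty$. Then $\|Y(t)\|_0\to0$.

If also $f\in C^J(\mathbb R\setminus\{0\})$ and $Y_0\in X_s$, with $0<s<q+\frac32$ and $s\le J$, then
$$\sup_{t\ge0}\big(\|Y(t)\|_s+(1+t)^{s/4}\|Y(t)\|_0\big)<\infty.$$

The hypothesis on $Y$ holds for every stable-well trajectory of [2]. If $\xi f(\xi)\le0$ for all $\xi$, it holds for every $Y_0\in X_0$.

**Theorem 3 (sharpness of $s_c$).** Let $n=1$, $f(\xi)=\pm|\xi|^q\xi$ and $0\le s<s_c$. Then (3) fails on every ball about zero in $X_s$, even with $\kappa=0$.

For smooth sources we remove every restriction on the order of vanishing beyond $f(0)=f'(0)=0$. Let
$$\mathbb H^m=H^{m+1}\times H^m\times H^{m+1}\times H^m\times H^{m+1}.$$
For $Y_0\in\mathbb H^m$, equation (1) determines formal time derivatives $Y^{[0]}=Y_0,\dots,Y^{[m]}$ at $t=0$. Call $Y_0$ *compatible* if all of them belong to $X_0$. These are the usual boundary compatibility conditions, and all $C_c^\infty(\Omega)$ data satisfy them.

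**Theorem 4 (all smooth sources, all dimensions).** Let $f\in C^\infty(\mathbb R)$ with $f(0)=f'(0)=0$, and let $m>\frac n2+2$ be an integer. Every sufficiently small compatible $Y_0\in\mathbb H^m$ generates a global solution, and
$$\|Y(t)\|_{\mathbb H^m}+\sum_{j=0}^m(1+t)^{(m-j)/4}\|\partial_t^jY(t)\|_0\le C\|Y_0\|_{\mathbb H^m}.$$
No bound $\|Y(t)\|_0\le h(t)\|Y_0\|_{\mathbb H^m}$ with $h(t)=o(t^{-m/4})$ holds for all such data.

We do not settle nonsmooth powers with $q\le q_n$, or large data outside the range of Theorem 2. Theorem 3 concerns (3) and does not assert that (2) fails.

## 2. Linear estimates

We use two sets of facts from [1, Theorem 2.2, Proposition 3.3, Lemma 8.1, and their proofs]. The complexified modal spaces $E_k=\mathbb C^5e_k$ are invariant, and they are orthogonal in every $X_\sigma$.

**(L1)** We have $\|T(t)|_{E_k}\|\le Ce^{-ct/r_k^4}$. Hence $T(t)\to0$ strongly, and
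$$\|T(t)Z\|_{\sigma-\theta}\lesssim(1+t)^{-\theta/4}\|Z\|_\sigma\qquad(\theta\ge0).$$
Also $\|T(t)Z\|_0\lesssim(1+t)^{-1/4}\|\mathcal GZ\|_0$ for $Z\in\operatorname{dom}\mathcal G$.

**(L2)** For large $k$, the space $E_k$ has a basis of eigenvectors whose Gram matrix in $X_0$ tends to the identity. Three eigenvalues have real part at most $-c$. The other two are $\zeta(r_k)$ and its conjugate, where $\zeta(r)/r$ is analytic in $1/r$ near zero and
$$\zeta(r)=-\gamma(r)+i\omega(r)=ir-ia\tau r^{-3}-ar^{-4}+O(r^{-7}).$$
Their eigenvectors $V_k,\overline{V_k}$ satisfy $\|V_k-2^{-1/2}(r_k^{-1},i,0,0,0)e_k\|_0\to0$.

Analyticity allows us to differentiate the expansion:
$$\gamma'(r)\sim-4ar^{-5},\qquad \omega''(r)\sim-12a\tau r^{-5}. \tag{5}$$

By (L2), $\|T(t)|_{E_k}\|=(1+o(1))e^{-\gamma(r_k)t}$ as $k\to\infty$, uniformly in $t$. Each fixed mode decays exponentially. The maximum of $r^{-s}e^{-at/r^4}$ is $(s/(4aet))^{s/4}$, attained at $r^4=4at/s$. Since $r_{k+1}/r_k\to1$ by Weyl's law, for every real $s>0$,
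$$t^{s/4}\|T(t)\|_{X_s\to X_0}=t^{s/4}\sup_kr_k^{-s}\|T(t)|_{E_k}\|\longrightarrow\big(s/(4ae)\big)^{s/4}. \tag{6}$$
Real and complexified operator norms agree.

Let $U(t)Z$ be the first component of $T(t)Z$. For $N\in\{r_1,2r_1,4r_1,\dots\}$, let $P_N$ project onto the modes with $N\le r_k<2N$.

The free wave equation on an interval has no dispersion. The next lemma uses the curvature $\omega''$ created by the coupling. The damping time $N^4$ plays the role of the semiclassical time in Burq–Gérard–Tzvetkov [6].

**Lemma 5.** Let $n=1$, $1\le p<\infty$, $2\le d\le\infty$ and $\theta=\frac12-\frac1d$. Then
$$\|U(\cdot)P_NZ\|_{L^p(0,\infty;L^d)}\lesssim N^{\frac4p-1+\max(\frac\theta2,\ \theta-\frac1p)}\|P_NZ\|_0 .$$

*Proof.* By (L1) we may take $N$ large. It suffices to work on $I=[0,N^4]$, because the bounds on the following intervals of this length decrease geometrically. Normalize $\|P_NZ\|_0=1$.

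Consider the operator
$$\mathcal T(c_k)=\sum_{N\le r_k<2N}c_ke^{t\zeta(r_k)}e_k(x),\qquad r_k=\pi k/\ell.$$
The kernel of $\mathcal T\mathcal T^*$ is
$$K=\sum_{N\le r_k<2N}e^{-(t+t')\gamma(r_k)}e^{i(t-t')\omega(r_k)}e_k(x)e_k(x').$$
Expand the sines into exponentials. By (5), the resulting phases have second derivative in $k$ of size $\lambda=|t-t'|N^{-5}\le N^{-1}$. Van der Corput's second derivative test [7, Theorem 2.2] bounds every unweighted partial sum by
$$C(N\lambda^{1/2}+\lambda^{-1/2})\lesssim\lambda^{-1/2}.$$
The weights $e^{-(t+t')\gamma(r_k)}$ are monotone in $k$ and lie in $[0,1]$. Summation by parts therefore gives $|K|\lesssim N^{5/2}|t-t'|^{-1/2}$. By the Hardy–Littlewood–Sobolev inequality, $\mathcal T:\ell^2\to L^4(I;L^\infty)$ has norm $O(N^{5/4})$.

Expand $u=U(\cdot)P_NZ$ using (L2). The coefficients on each branch have $\ell^2$ norm $O(N^{-1})$. The three fast branches contribute $O(N^{-1/2}e^{-ct})$ in $L^\infty$. Hence
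$$\|u\|_{L^4(I;L^\infty)}\lesssim N^{1/4},\qquad \|u\|_{L^\infty(I;L^d)}\lesssim N^{\theta-1}.$$
Interpolating the first bound with the case $d=2$ of the second gives $\|u\|_{L^{2/\theta}(I;L^d)}\lesssim N^{5\theta/2-1}$. For $p\le2/\theta$, apply Hölder's inequality in time. For $p>2/\theta$, interpolate with the $L^\infty(I;L^d)$ bound. ∎

**Lemma 6.** If $n\ge2$, $q\ge1$ and $\eta>0$, then
$$\|U(\cdot)P_NZ\|_{L^q(0,1;L^\infty)}\lesssim N^{s_c-3/q+\eta}\|P_NZ\|_0 .$$

*Proof.* Blair, Smith and Sogge [3, Theorem 1.1] bound the $L^p(0,1;L^d)$ norm of a free Dirichlet wave by the $H^\beta\times H^{\beta-1}$ norm of its data. Here $p>2$, $2\le d<\infty$, $\beta=\frac n2-\frac1p-\frac nd$, and
$$\tfrac3p+\tfrac{n-1}d\le\tfrac{n-1}2\quad(n\le4),\qquad \tfrac1p+\tfrac1d\le\tfrac12\quad(n\ge4).$$
Every $p>\max(q,p_n)$ is admissible for all large $d$. Duhamel's formula for $u_{tt}+Au=-\alpha w$ then gives
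$$\|U(\cdot)P_NZ\|_{L^p(0,1;L^d)}\lesssim N^{\beta-1}\|P_NZ\|_0.$$
Now use $\|u\|_{L^\infty}\lesssim\|u\|_{L^d}^{d/(n+d)}\|u\|_{W^{1,\infty}}^{n/(n+d)}$ and the Sobolev bound $\|u\|_{W^{1,\infty}}\lesssim N^{n/2+1}\|P_NZ\|_0$. Take $d$ large and $p$ close to $\max(q,p_n)$. ∎

## 3. A composition estimate in the Dirichlet scale

Call $f$ *truncated* if it has compact support and satisfies (F) with $\xi_0=\infty$. A truncated source is globally Lipschitz. Multiplying by a smooth cutoff truncates any source satisfying (F) without changing it near zero.

The range $\sigma<q+\frac32$ below is due to Kateb [9] for absolute powers on $\mathbb R^n$; see also Pineau–Taylor [12]. We need general sources and the boundary conditions, so we give a proof. Its integration by parts follows the case $\sigma=3$ in [1, Lemma 8.2].

**Lemma 7.** Let $f$ be truncated, $0\le\sigma<q+\frac32$ and $\sigma\le J$. If $1<\sigma<2$, assume $q\ge1$. Then, for real $u\in H_D^\sigma\cap L^\infty$,
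$$|f(u)|_\sigma\le C\|u\|_{L^\infty}^q|u|_\sigma .$$

*Proof.* We use the standard interpolation embeddings [10]
$$\{G\in H^\sigma(\mathbb R^n):\operatorname{supp}G\subset\overline\Omega\}\subset H_D^\sigma\subset H^\sigma(\Omega).$$
The first is an equality for $\sigma\le1$. In that range, the lemma follows from first differences and $|f'(\xi)|\lesssim|\xi|^q$.

Let $\sigma>1$. Replacing $u$ by $e^{-\eta A}u$ and using lower semicontinuity, we may assume that $u$ is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$. Let $\tilde u\in C_c^\infty(\mathbb R^n)$ be an extension with comparable $L^\infty$ and $H^\sigma$ norms [13, Chapter VI].

The bounds in (F) are invariant under $f\mapsto M^{-q-1}f(M\,\cdot)$. So we may assume $\|\tilde u\|_{L^\infty}=1$ and, after another cutoff, $\operatorname{supp}f\subset[-2,2]$. We must show that $G=1_\Omega f(\tilde u)$ satisfies $\|G\|_{H^\sigma}\lesssim\|\tilde u\|_{H^\sigma}$. The $L^2$ bound is clear, and it suffices to treat each coordinate direction $\mathbf e$ separately.

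Put $c_j(x)=\partial_{\mathbf e}^j\tilde u(x)/j!$ for $0\le j\le\lfloor\sigma\rfloor$. The Gagliardo–Nirenberg inequality [4] gives
$$\int|c_j|^{2\sigma/j}\,dx\lesssim\|\tilde u\|_{H^\sigma}^2\qquad(1\le j\le\sigma). \tag{7}$$
All the $c_j$ vanish almost everywhere on $\{c_0=0\}$.

*Step 1: a weighted bound for $\sigma\ge2$.* Choose $\nu$ with $\sigma-\frac12<\nu<\min(\sigma,q+1)$. Then $|f^{(j)}(\xi)|\lesssim|\xi|^{\nu-j}$. On $\{c_0\ne0\}$ set
$$\Lambda=\max_{1\le j\le\sigma}(|c_j|/|c_0|)^{1/j}.$$
We claim that
$$\int_{c_0\ne0}|c_0|^{2\nu}\Lambda^{2\sigma}\,dx\lesssim\|\tilde u\|_{H^\sigma}^2. \tag{8}$$
The terms with $j\ge2$ are bounded by (7), because $|c_0|\le1$ and $2\nu>\sigma$.

For $j=1$, put $\beta=2(\sigma-\nu)\in(0,1)$. The primitive of $(|\xi|+\eta)^{-\beta}$ vanishing at zero is bounded on $[-1,1]$, uniformly in $\eta>0$. Integration by parts, Hölder's inequality and (7) give
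$$\int(|c_0|+\eta)^{-\beta}|c_1|^{2\sigma}\lesssim\int|c_1|^{2\sigma-2}|c_2|\lesssim\|\tilde u\|_{H^\sigma}^2 .$$
Letting $\eta\to0$ proves (8).

*Step 2: integer $\sigma\ge2$.* Multiply $f$ by a cutoff that vanishes on $|\xi|\le\eta$ and equals one on $|\xi|\ge2\eta$. This preserves its bounds uniformly in $\eta$. The corresponding function $G_\eta$ belongs to $C_c^\sigma(\Omega)$, and the chain rule gives $|\partial_{\mathbf e}^\sigma G_\eta|\lesssim|c_0|^\nu\Lambda^\sigma$. Apply (8) and let $\eta\to0$.

*Step 3: noninteger $\sigma$.* Put $m=\lceil\sigma\rceil\le J$, and let $\Delta_h^m$ be the $m$-th forward difference in direction $\mathbf e$. We must bound $\Delta_h^mG(x)$ in $L^2(h^{-1-2\sigma}dh\,dx)$, where $h>0$. Define
$$P_x(h)=\sum_{j<m}c_j(x)h^j,\qquad R(x,h)=\sup_{0\le h'\le mh}|\tilde u(x+h'\mathbf e)-P_x(h')| .$$
Bound $R$ by the integral of the derivative of the Taylor remainder. Hardy's inequality and then Plancherel's theorem give
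$$\iint R^2\,\frac{dh\,dx}{h^{1+2\sigma}}\lesssim\iint|\partial_{\mathbf e}\tilde u(x+h\mathbf e)-P_x'(h)|^2\,\frac{dh\,dx}{h^{2\sigma-1}}\lesssim\|\tilde u\|_{H^\sigma}^2 . \tag{9}$$
The last integral converges because $m-1<\sigma<m$. Let $\Sigma$ be the segment from $x$ to $x+mh\mathbf e$.

Suppose $1<\sigma<2$. Then
$$|\Delta_h^2G|\lesssim R+\min(1,|c_1|h)^2.$$
If $\Sigma$ misses $\partial\Omega$, this holds because $f$ is bounded and $f,f'$ are Lipschitz. Otherwise $\tilde u$ vanishes somewhere on $\Sigma$, so $|\tilde u|\le2R+2|c_1|h$ on $\Sigma$, and we use $|f(\xi)|\lesssim\min(1,|\xi|)^2$. Integration, (7) and (9) finish this case.

Suppose $\sigma>2$. Almost everywhere on $\{c_0=0\}$ we have $|\Delta_h^mG|\lesssim R$. Where $c_0\neq0$, we claim that
$$|\Delta_h^mG|\lesssim R+|c_0|^\nu\min\{(\Lambda h)^m,(\Lambda h)^\nu\}+\sum_{2\le j<m}\min(1,|c_j|h^j)^\nu. \tag{10}$$
Fix a small constant $c>0$. If $\Lambda h\le c$, then $|P_x-c_0|\le|c_0|/2$ and $|P_x^{(j)}|\lesssim|c_0|\Lambda^j$ on $[0,mh]$. There are three cases.

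* If $\Lambda h\le c$ and $\Sigma$ misses $\partial\Omega$, replace $\tilde u$ by $P_x$ at cost $O(R)$ and use $|(f\circ P_x)^{(m)}|\lesssim|c_0|^\nu\Lambda^m$.
* If $\Lambda h\le c$ and $\Sigma$ meets $\partial\Omega$, then $|c_0|\le2R$, so $|\tilde u|\le4R$ on $\Sigma$.
* If $\Lambda h>c$, estimate each term of the difference separately. Use $|f(\xi)|\lesssim\min(1,|\xi|)^\nu$ and $|c_0|+|c_1|h\lesssim|c_0|\Lambda h$.

This proves (10). Since $\nu<\sigma<m$ and $2\nu>\sigma$, the squares of its last two terms have $h^{-1-2\sigma}dh$-integrals bounded by $C|c_0|^{2\nu}\Lambda^{2\sigma}$ and $C\sum_j|c_j|^{2\sigma/j}$. Now apply (7)–(9). ∎

## 4. Proof of Theorem 1

Throughout this section $q>q_n$. In particular $q>0.94$, and $q>1$ if $n\ge2$. Since $s_c+1>n/2$,
$$\|u\|_{L^\infty}\lesssim\|Y\|_\rho\qquad(\rho>s_c). \tag{11}$$

**Proposition 8.** Let $f$ and $\sigma$ be as in Lemma 7, and let $\rho>s_c$ (possibly negative). If $n=1$ and $\sigma\ge1$, assume $\rho\ge\frac14$. For
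$$Y(t)=T(t)Y_0+\int_0^tT(t-t')\iota g(t')\,dt',$$
put $[Y]_\mu=\|Y_0\|_\mu+\int_0^\infty|g|_\mu\,dt$. Then the first component $u$ of $Y$ satisfies
$$\int_0^\infty|f(u)|_\sigma\,dt\le C[Y]_\rho^q\,[Y]_\sigma .$$

*Proof.* Extend functions by zero to negative times. We find space-time norms $S$ and $W$, on which time translations are uniformly bounded, such that
$$\|U(\cdot)Z\|_S\lesssim\|Z\|_\rho,\qquad \|U(\cdot)Z\|_W\lesssim\|Z\|_\sigma,\qquad \int|f(u)|_\sigma\,dt\lesssim\|u\|_S^q\|u\|_W. \tag{12}$$
Minkowski's inequality in Duhamel's formula then proves the proposition.

*Case 1: $n\ge2$, or $n=1$ and $\sigma\ge1$.* With $I_j=[j,j+1]$, take
$$\|u\|_W=\big\|\sup\nolimits_{I_j}|u|_\sigma\big\|_{\ell^4_j},\qquad 
\|u\|_S=\begin{cases}\big\|\,\|u\|_{L^q(I_j;L^\infty)}\big\|_{\ell_j^{4q/3}},&n\ge2,\\[2pt] \|u\|_{L^{4q/3}(\mathbb R;L^\infty)},&n=1.\end{cases}$$
Lemma 7 and Hölder's inequality give the third bound in (12).

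If $Z_k$ is the component of $Z$ in $E_k$, then (L1) gives
$$\sup_{I_j}|U(t)Z|_\sigma^2\lesssim\sum_kr_k^{-2}e^{-2cj/r_k^4}\|Z_k\|_\sigma^2 .$$
The sequences $(r_k^{-2}e^{-2cj/r_k^4})_{j\ge0}$ are bounded in $\ell^2$, uniformly in $k$. This proves the second bound.

For $n\ge2$, apply Lemma 6 to $T(j)P_NZ$. The $\ell^{4q/3}$ norm of $(e^{-cj/N^4})_{j\geq 0}$ is $O(N^{3/q})$, so
$$\|U(\cdot)P_NZ\|_S\lesssim N^{s_c+\eta}\|P_NZ\|_0.$$
For $n=1$, Lemma 5 gives this bound with exponent $s_c$ if $q\le3$, and with exponent $\frac9{4q}-\frac12<\frac14$ if $q>3$. In every case the exponent can be taken below $\rho$. Summing over $N$ proves the first bound.

*Case 2: $n=1$ and $0\le\sigma<1$.* Take
$$S=L_t^{5q/4}L_x^{5q/2},\qquad \|u\|_W=\|B(u(t))\|_{L_t^5},\qquad B(u)^2=\sum_NN^{2\sigma}\|P_Nu\|_{L^{10}}^2 .$$
The exponent in Lemma 5 equals $s_c$ for $(p,d)=(5q/4,5q/2)$, and equals $0$ for $(p,d)=(5,10)$. Summation and Minkowski's inequality give the first two bounds in (12).

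The Littlewood–Paley inequality for sine series gives $\|u\|_{L^{10}}\lesssim B(u)$. Let $\bar u$ be the extension of $u$ by zero. Each $P_Nu$ vanishes at the endpoints, so Bernstein's inequality gives
$$\|\Delta_h\bar u\|_{L^{10}}\lesssim\sum_N\min(1,Nh)\|P_Nu\|_{L^{10}}.$$
For $0<\sigma<1$, Schur's test then yields $\int_0^\infty\|\Delta_h\bar u\|_{L^{10}}^2h^{-1-2\sigma}dh\lesssim B(u)^2$. Finally,
$$|\Delta_hf(\bar u)|\lesssim(|\bar u|^q+|\bar u(\cdot+h)|^q)\,|\Delta_h\bar u|.$$
Hölder's inequality with $\frac12=\frac25+\frac1{10}$ gives $|f(u)|_\sigma\lesssim\|u\|_{L^{5q/2}}^qB(u)$, also for $\sigma=0$. Hölder's inequality in time completes (12). ∎

**Global existence.** Truncate $f$. Proposition 8 applies for each $\sigma\in\{0,\rho,s\}$. Indeed, if $q<1$, then $\rho>s_c>9/4$, so none of these indices lies in $(1,2)$.

Since $f$ is globally Lipschitz, the Picard iterates $Y^i$, starting from $T(t)Y_0$, converge locally uniformly in $X_0$ to a global mild solution $Y$. If $\|Y_0\|_\rho$ is small, Proposition 8 gives by induction
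$$[Y^i]_\sigma\le2\|Y_0\|_\sigma,\qquad \int_0^\infty|f(u^i)|_\sigma\,dt\le C\|Y_0\|_\rho^q\|Y_0\|_\sigma$$
for all three values of $\sigma$. Fatou's lemma passes these bounds to $Y$.

The function $f(u)$ is continuous in $L^2$, and hence measurable in $H_D^s$. Duhamel's formula gives $Y\in C([0,\infty);X_s)$ and $\|Y(t)\|_\sigma\le2\|Y_0\|_\sigma$. By (11), the truncation is never active.

After halving $\varepsilon_*$, we can restart the argument at any time. Thus
$$\int_t^\infty|f(u)|_\sigma\,dt'\le C\|Y(t)\|_\rho^q\|Y(t)\|_\sigma\qquad(t\ge0,\ \sigma\in\{0,\rho,s\}). \tag{13}$$

**Decay.** Duhamel's formula on $[t/2,t]$, together with (L1) and (13), gives
$$\|Y(t)\|_0\le C(1+t)^{-s/4}\|Y_0\|_s+C\varepsilon_*^q\|Y(t/2)\|_0 .$$
Multiply by $(1+t)^{s/4}$ and take the supremum over a bounded interval starting at zero. The last term is absorbed when $C2^{s/4}\varepsilon_*^q\le\frac12$. This proves (2).

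Splitting the Duhamel integral from $0$ to $t$ at $t/2$, and using (13) with $\sigma=s$ and $\sigma=0$, gives (3) with $\kappa=0$.

**The faster remainder.** Suppose $s<J$, and choose $s'$ with $s<s'<\min(s+1,q+\frac32,J)$. Lemma 7 and (2) give $|f(u(t))|_{s'}\lesssim\|Y_0\|_s^{q+1}$. Interpolation in (2) gives
$$\|Y(t)\|_\rho^q\lesssim\|Y_0\|_s^q(1+t)^{-\lambda},\qquad \lambda=q(s-\rho)/4>0.$$

For $t\ge2$, split the Duhamel integral at $t_1=(t/2)^{(s'-s)/8}$ and at $t/2$. On the three pieces, use the source norms of order $s'$, $s$ and $0$ respectively. By (L1) and (13),
$$\|Y(t)-T(t)Y_0\|_0\lesssim\|Y_0\|_s^{q+1}\big(t_1t^{-s'/4}+t_1^{-\lambda}t^{-s/4}+t^{-\lambda-s/4}\big).$$
This proves (3) with some $\kappa>0$.

The first limit in (4) now follows from (6). The second follows because $|\int F(u)|\lesssim\|Y\|_\rho^q\|Y\|_0^2$, and $\|Y(t)\|_\rho\to0$ uniformly on the ball. ∎

## 5. Proof of Theorem 2

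We combine qualitative convergence with a local decay theorem, a strategy used for other damped waves in [8]. Here $s_c=\frac2q-\frac12$ is negative, so weak convergence already supplies the required smallness.

**Strong convergence.** Fix $\rho\in(s_c,0)$. The weakly convergent sequence $Y(t_j)$ is bounded in $X_0$, say by $M$. The embedding $X_0\subset X_\rho$ is compact. So for any $\delta\in(0,1)$ we can choose $j$ with $\|Y(t_j)\|_\rho\le\delta$.

Run the Picard iteration for the truncated source from $Y(t_j)$. If an iterate has forcing $g$ with $\int|g|_0\le\delta$, then $[Y^i]_\rho\le C\delta$ and $[Y^i]_0\le M+1$. By Proposition 8, the next forcing satisfies
$$\int_0^\infty|f(u^i)|_0\,dt\le C\delta^q(M+1)\le\delta$$
when $\delta$ is small. These bounds pass to the limit. By (11), the truncation is inactive for small $\delta$, so the limit equals $Y(t_j+\cdot)$ by uniqueness.

Thus $f(u)\in L^1(0,\infty;L^2)$. Strong stability of $T(t)$ and dominated convergence in Duhamel's formula give $\|Y(t)\|_0\to0$.

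**Rates.** The function $u$ is now globally bounded, so we may truncate $f$ outside its range. If $Y$ is continuous in $X_\sigma$, then Lemma 7 and Duhamel's formula show that it is continuous in $X_{\min(\sigma+1,s)}$. Starting from $\sigma=0$, we obtain $Y\in C([0,\infty);X_s)$.

If $s<1$, apply Theorem 1 at a late time with $\rho=0$. If $s\ge1$, first do this with $\frac12$ in place of $s$. Interpolation gives $\|Y(t)\|_{1/4}\to0$, and Theorem 1 then applies with $\rho=\frac14$.

**The weak convergence hypothesis.** For stable-well trajectories, this is [2, Theorem 5.4].

Suppose instead that $\xi f(\xi)\le0$, so that $F\le0$. The energy identity
$$\mathcal E_f(Y(t))+D\int_0^t|z|_1^2\,dt'=\mathcal E_f(Y_0)$$
shows that $Y$ is global and bounded in $X_0$, and that $\int_0^\infty|z|_1^2<\infty$. By (1), $Y_t$ is bounded in $X_{-1}$.

By the Arzelà–Ascoli theorem, some translates $Y(t_j+\cdot)$ with $t_j\to\infty$ converge in $C([0,1];X_{-1})$, and weakly in $X_0$ at each time. The limit $Y_*$ solves (1) in distributions and has $z_*=0$. Hence $w_*$ and $u_*=-\alpha^{-1}Aw_*$ are independent of time. Testing the stationary equations with $u_*$ and $w_*$ gives $\|Y_*\|_0^2=(f(u_*),u_*)\le0$. Therefore $Y(t_j)\rightharpoonup0$. ∎

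## 6. Proof of Theorem 3

We test the first nonlinear Picard iterate, following Bourgain [5], on a Knapp-type wave packet. The assumption $0\le s<s_c$ forces $q<4$ and $s_c=\frac3q-\frac34$.

Suppose that (3) holds with $\kappa=0$. Apply it to $Y_0=\delta Z$, where $Z$ is a finite spectral sum. Divide by $\delta^{q+1}$ and let $\delta\downarrow0$. With $u=U(\cdot)Z$, homogeneity of $f$ gives
$$\Phi(t):=\int_0^tT(t-t')\iota f(u(t'))\,dt',\qquad \|\Phi(t)\|_0\le Ct^{-s/4}\|Z\|_s^{q+1}. \tag{14}$$

**The packet.** Let $N=r_K$ be large, $M=\lfloor N^{1/2}\rfloor$ and $t_*=N^4$. All sums below run over $K\le k<K+M$. Write $\zeta_k=\zeta(r_k)=-\gamma_k+i\omega_k$. Let $W_k$ be the multiple of $V_k$ with first component $e_k$. Its second component is $\zeta_ke_k$, and $\|W_k\|_0\asymp N$. Set
$$Z=M^{-1/2}\operatorname{Re}\sum W_k,\qquad Z'=M^{-1/2}\operatorname{Re}\sum\zeta_k^{-1}e^{-t_*\zeta_k}W_k .$$
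Then $\|Z\|_s\lesssim N^{1+s}$ and $\|Z'\|_0\lesssim1$. If $\phi(t)$ is the second component of $T(t_*-t)Z'$, then
$$u(t)=M^{-1/2}\sum e^{-\gamma_kt}\cos(\omega_kt)e_k,\qquad \phi(t)=M^{-1/2}\sum e^{\gamma_kt}\cos(\omega_kt)e_k .$$
By (5), $|\gamma_k-\gamma_K|t_*\lesssim M/N$. Hence
$$\|\phi(t)-e^{2\gamma_Kt}u(t)\|_{L^2}\lesssim N^{-1/2}\qquad(0\le t\le t_*). \tag{15}$$

**The packet stays concentrated.** Write
$$e^{t\zeta_k}=e^{it(\omega(N)+\omega'(N)(r_k-N))}b_k(t).$$
For $t\le t_*$, we have $|b_k|\le1$, and (5) gives $|b_{k+1}-b_k|\lesssim t_*N^{-5}M\lesssim M^{-1}$. Summation by parts gives
$$|u(t,x)|\lesssim M^{-1/2}\sum_\pm\min\big\{M,\ \operatorname{dist}(\omega'(N)t\pm x,2\ell\mathbb Z)^{-1}\big\}.$$
Thus $\|u(t)\|_{L^p}\lesssim M^{1/2-1/p}$ for $p>1$. In particular, $\|f(u(t))\|_{L^2}\lesssim M^{q/2}$.

By orthogonality, the mean of $\|u\|_{L^2}^2$ over $[0,t_*]$ is bounded below. Interpolating $L^2$ between $L^{3/2}$ and $L^{q+2}$, for the measure $dt\,dx/t_*$, yields
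$$\int_0^{t_*}\|u\|_{L^{q+2}}^{q+2}\,dt\gtrsim t_*M^{q/2}. \tag{16}$$

**Duality.** Let $\mathcal R$ be the isometry that reverses the signs of the second and fourth components. On each $E_k$, the generator is the sum of two operators. One is skew-adjoint and anticommutes with $\mathcal R$. The other is $Y\mapsto(0,0,0,0,-z/\tau)$, which is self-adjoint and commutes with $\mathcal R$. Hence $T(t)^*=\mathcal RT(t)\mathcal R$.

By (15) and (16), for large $N$,
$$|\langle\Phi(t_*),\mathcal RZ'\rangle_{X_0}|=\Big|\int_0^{t_*}(f(u),\phi)\,dt\Big|\ge t_*M^{q/2}(c-CN^{-1/2})\gtrsim N^{4+q/4}.$$
But (14) bounds the left side by $CN^{1+q(1+s)}$. Letting $N\to\infty$ gives $s\ge\frac3q-\frac34$, a contradiction. ∎

## 7. Proof of Theorem 4

A source such as $u^2$ does not preserve $H_D^\sigma$ for large $\sigma$. We therefore use the classical method of differentiating in time and recovering spatial regularity elliptically.

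Put $\Theta(t)=(1+t)^{1/4}$. For $\phi\in\bigcap_{i\le k}C^i([0,\infty);H^{k-i})$, define
$$\mathcal N_{k,\mu}(\phi)=\sup_{t\ge0}\sum_{i+l\le k}\Theta^{\mu-i-l}\|\partial_t^i\phi(t)\|_{H^l}.$$
Write $\mathcal N=\mathcal N_{m+1,m+1}$ and $\Gamma=2(m+1)-\frac n2$. The hypothesis on $m$ says exactly that $\Gamma>m+4$.

**Step 1: the nonlinear estimate.** Let $\nu\ge2$, and suppose $\mathcal N(\phi_i)\le1$ for $1\le i\le\nu$. Let $\beta_i$ be space-time multi-indices of total order $j\le m$. If $j>0$, put $1/d_i=|\beta_i|/(2j)$. If $j=0$, take $d_1=2$ and the other $d_i=\infty$. In both cases,
$$\sum_i\frac1{d_i}=\frac12,\qquad n\Big(\frac12-\frac1{d_i}\Big)\le\frac n2\Big(1-\frac{|\beta_i|}{m+1}\Big)<m+1-|\beta_i|.$$
The Gagliardo–Nirenberg inequality between $L^2$ and $H^{m+1-|\beta_i|}$ gives
$$\|\partial^{\beta_i}\phi_i\|_{L^{d_i}}\lesssim\Theta^{|\beta_i|-m-1+n(1/2-1/d_i)}.$$
Consequently,
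$$\Big\|\prod_i\partial^{\beta_i}\phi_i\Big\|_{L^2}\lesssim\Theta^{j-\nu(m+1)+(\nu-1)n/2}\le\Theta^{j-\Gamma}. \tag{17}$$

Since $f'(0)=0$, there are smooth functions $h_1,h_2$ with
$$f(u)-f(\tilde u)=(u-\tilde u)\big(u\,h_1(u,\tilde u)+\tilde u\,h_2(u,\tilde u)\big).$$
For $\mathcal N(u),\mathcal N(\tilde u)\le1$, the chain rule and (17) give
$$\mathcal N_{m,\Gamma}(f(u)-f(\tilde u))\le C(\mathcal N(u)+\mathcal N(\tilde u))\,\mathcal N(u-\tilde u). \tag{18}$$

**Step 2: the data.** Let $\varepsilon=\|Y_0\|_{\mathbb H^m}\le1$, and let $u^{[j]}$ be the first component of $Y^{[j]}$. Let $g^{[j]}$ be the chain-rule expression for $\partial_t^jf(u)$, evaluated at $u^{[0]},\dots,u^{[j]}$. By definition,
$$Y^{[j+1]}=\mathcal GY^{[j]}+\iota g^{[j]},$$
with $\mathcal G$ acting as a differential expression. The fixed-time product estimate in Step 1 gives, by induction, $\|Y^{[j]}\|_{\mathbb H^{m-j}}\lesssim\varepsilon$.

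For $j<m$, compatibility gives $Y^{[j]}\in X_1\subset\operatorname{dom}\mathcal G$. Here we use that its second and fourth components are the first and third components of $Y^{[j+1]}$.

**Step 3: the linear estimate.** Suppose $\mathcal N_{m,\Gamma}(g)<\infty$ and $\partial_t^jg(0)=g^{[j]}$ for $j<m$. Let $Y$ solve $Y_t=\mathcal GY+\iota g$ with $Y(0)=Y_0$. Put $B=\varepsilon+\mathcal N_{m,\Gamma}(g)$. We claim that
$$\|\partial_t^i(u,w,z)(t)\|_{H^l}\lesssim B\,\Theta^{i+l-m-1}\qquad(i+l\le m+1), \tag{19}$$
and that these derivatives are continuous in the indicated spaces.

Standard semigroup regularity [11, §4.2], applied successively, gives $Y\in C^m([0,\infty);X_0)$. The derivative $Y^{(j)}$ is the mild solution with datum $Y^{[j]}$ and forcing $\iota\partial_t^jg$. For $j<m$, it lies in $\operatorname{dom}\mathcal G$ and satisfies $\mathcal GY^{(j)}=Y^{(j+1)}-\iota\partial_t^jg$.

Since $\Gamma>m+4$, we have $\partial_t^mg\in L^1(0,\infty;L^2)$. Hence $\|Y^{(m)}\|_0\lesssim B$. Downward induction on $j$, using (L1), gives
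$$\|Y^{(j)}(t)\|_0\lesssim\Theta^{-1}\|\mathcal GY^{(j)}(t/2)\|_0+\int_{t/2}^t|\partial_t^jg|_0\,dt'\lesssim B\,\Theta^{j-m}.$$
One further application of (L1) gives
$$\|Y(t)\|_{-1}\lesssim\Theta^{-1}\|Y(t/2)\|_0+\int_{t/2}^t(1+t-t')^{-1/4}|g|_0\,dt'\lesssim B\,\Theta^{-m-1}.$$
Together with $\tau z_t=w_t-z$, these bounds prove (19) for $l=0,1$.

For $l\ge2$, assume (19) at level $l-2$, and put $y=w+Dz$. Apply Dirichlet elliptic regularity to
$$A\partial_t^iu=\partial_t^i(g-u_{tt}-\alpha w),\qquad A\partial_t^iy=-\partial_t^i(w_{tt}+\alpha u).$$
This gives the required bound and continuity at level $l$ for $u$ and $y$. The variable $v=w-\tau z$ satisfies $bv_t+v=y$, so
$$\partial_t^iv(t)=e^{-t/b}\partial_t^iv(0)+\frac1b\int_0^te^{-(t-t')/b}\partial_t^iy(t')\,dt'.$$
By Step 2, $v$ satisfies the same bound. So do $z=(y-v)/b$ and $w=y-Dz$. This proves (19).

**Step 4: contraction.** Consider the complete metric space of real functions $\tilde u$ satisfying
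$$\mathcal N(\tilde u)\le C_1\varepsilon,\qquad \partial_t^j\tilde u(0)=u^{[j]}\quad(j<m).$$
It is nonempty for large $C_1$. Indeed, extend the $u^{[j]}$ to $\mathbb R^n$ and restrict to $\Omega$ the function
$$\sum_{j<m}\frac{t^j}{j!}\chi\big(t\sqrt{1-\Delta}\big)u^{[j]},$$
where $\chi\in C_c^\infty(\mathbb R)$ equals one near zero.

Map $\tilde u$ to the component $u$ obtained in Step 3 with $g=f(\tilde u)$. This map preserves the initial derivatives. By (18) and (19), $\mathcal N(u)\le C(\varepsilon+C_1^2\varepsilon^2)$. Applying Step 3 with zero data to a difference shows that the Lipschitz constant is at most $CC_1\varepsilon$.

For large $C_1$ and then small $\varepsilon$, the map is a contraction of this space into itself. Its fixed point solves (1), and (19) gives the stated estimate.

**Step 5: optimality.** Suppose a bound with a function $h$ holds. Fix a nonzero real $\chi\in C_c^\infty(\Omega)$, and put $\psi_N=\chi\cos(Nx_1)$. The data $\delta\iota\psi_N$ are compatible. By (18), their nonlinear Duhamel term is $O(\delta^2)$. Letting $\delta\to0$ gives
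$$\|T(t)\iota\psi_N\|_0\lesssim h(t)N^m.$$

For large $N$, we have $|\psi_N|_0\asymp1$ and $|\psi_N|_{-1}\lesssim N^{-1}$. So, for a small fixed $c$, at least half of $|\psi_N|_0^2$ lies on modes with $r_k\ge cN$.

By (L2), $\iota e_k=(V_k-\overline{V_k})/(i\sqrt2)+o(1)$ in $X_0$. Hence $\|T(N^4)\iota e_k\|_0\gtrsim1$ on those modes. Orthogonality gives $h(N^4)\gtrsim N^{-m}$, which excludes $h(t)=o(t^{-m/4})$. ∎
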